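\documentclass[11pt,runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\BWT}{\mathsf{L}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}

\begin{document}
\title{Rightmost Lempel-Ziv Parsing, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Belazzougui and Puglisi proved that the rightmost Lempel-Ziv parsing of a
string of $n$ symbols from an alphabet of size $\sigma$ can be found within
$O(n\log\sigma)$ bits in $O(n(1+\log\sigma/\sqrt{\log n}))$ randomized time,
or deterministically with an extra $O(n\log\log\sigma)$ term. We give a short
proof of this theorem. Every phrase becomes a query for the most recently
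touched cell in a range of a small array. The ranges have total width
$O(\sigma n)$, so a query can afford to scan most of its range in steps of
$\sigma$, and the two ends are resolved in batches by one word-packed
procedure. All phrases are treated alike, and the space bound needs no
separate construction. The only substantial black box is construction of the
Burrows-Wheeler transform, which the original proof also assumes. With current
algorithms for that task, the better of the two time bounds holds
deterministically.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The LZ77 parsing~\cite{ZL77} cuts a string greedily into phrases, each of
which is a new symbol or a copy of a substring that starts earlier. A
compressor encodes a copy by its length and the distance to an earlier
occurrence. Small distances are cheaper to write down~\cite{FNV13}, so one
would like to use the closest earlier occurrence of every phrase. The result is
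called the {\em rightmost} parsing.

The best bound we know for computing it is the main theorem of Belazzougui and
Puglisi~\cite[Theorem~6]{BP16}: $O(n\log\sigma)$ bits of space, and either
$O(n(\log\log\sigma+\log\sigma/\sqrt{\log n}))$ deterministic time or
$O(n(1+\log\sigma/\sqrt{\log n}))$ randomized time. Their proof sorts the
phrases into three classes. One class is handled by a three-dimensional range
maximum structure, one by a sparsified suffix tree, and one by a new recursive
range predecessor structure. A further construction, with a separate query tree
for each of $\Theta(\log n)$ pieces of the text, brings the space down from
$O(n\log n)$ bits.

\paragraph{Main results.}
We prove the same theorem without the three classes, their data structures, or
the space reduction.

\begin{enumerate}
\item We compute the rightmost parsing with two calls to a Burrows-Wheeler
transform (BWT) algorithm, plus $O(n(1+\log\sigma/\sqrt{\log n}))$
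deterministic time and $O(n\log\sigma)$ bits (Theorem~\ref{thm-main}). The BWT
algorithms used in~\cite{BP16} then give exactly the two bounds above. Later
ones~\cite{BCKM20,MNN17} make the better bound deterministic.

\item Our first step computes the ordinary parsing with one such call plus
$O(n)$ time. This also proves the other parsing theorem
of~\cite[Theorem~2]{BP16}.
\end{enumerate}

The simplification comes from measuring the lexicographic range of a phrase by
the number of {\em phrases} in it, rather than the number of suffixes. These
widths add up to $O(\sigma n)$ whatever the phrase lengths are, and an array
with a constant number of words per phrase already fits in $O(n\log\sigma)$
bits. Moreover, no answer is needed before the end of the computation, so
queries can wait in buffers. The general range predecessor structure, a
separate contribution of~\cite{BP16}, is neither used nor reproved here.

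\paragraph{Roadmap.}
Sections~\ref{sec-tools} and~\ref{sec-related} cover tools and earlier work.
Section~\ref{sec-basic} finds the phrases. Section~\ref{sec-offline} solves an
offline problem on arrays and does not involve strings.
Section~\ref{sec-rightmost} reduces rightmost parsing to that problem, and
Section~\ref{sec-conclusion} concludes.

\section{Tools}
\label{sec-tools}

We work on the word RAM. In space bounds a word stands for $O(\log n)$ bits,
and logarithms are binary by default.

\paragraph{Strings.}
The input is a string $\X[1..n]$ over $[0..\sigma-1]$, where
$2\le\sigma\le n$.\footnote{A larger alphabet is first renamed by radix
sorting, in $O(n\log\sigma/\log n)$ time and $O(n\log\sigma)$ bits.}
Its last symbol is a unique smallest symbol \$. Appending such a symbol to a
string adds one phrase and changes no other.

\paragraph{Bitvectors.}
A bitvector of length $N$ can be preprocessed in $O(N)$ time and bits to
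support, in constant time, $\rank(i)$, the number of 1s among the first $i$
bits, and $\select(r)$, the position of the $r$th 1~\cite{Cla96,Mun96}.

\paragraph{Suffix arrays and the BWT.}
Let $\T[1..N]$ be a string over $[0..\tau-1]$, with $2\le\tau=O(N)$, that ends
in a unique smallest symbol. The suffix of lexicographic rank $r$ starts at
$\SA[r]$, and $\ISA$ is the inverse permutation. We store neither array.
Reading positions cyclically, put
\[
\F[r]=\T[\SA[r]],\qquad \Psi[r]=\ISA[\SA[r]+1],\qquad \BWT[r]=\T[\SA[r]-1].
\]
The string $\BWT$ is the BWT of $\T$. The following result is our black box.

\begin{theorem}[\cite{BCKM20,MNN17}]
\label{thm-bwt}
The BWT of $\T$ can be computed deterministically in $O(N)$ time and
$O(N\log\tau)$ bits.
\end{theorem}

In the same space, the earlier algorithms take $O(N\log\log\tau)$
deterministic time~\cite{HSS09} or $O(N)$ randomized time~\cite{Bel14}. We
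need the BWT only to obtain the usual encoding of $\Psi$~\cite{GV05}.

\begin{lemma}
\label{lem-psi}
From $\BWT$ we can build, in $O(N)$ time and $O(N\log\tau)$ bits, a structure
that returns $\F[r]$ and $\Psi[r]$ in constant time.
\end{lemma}
\begin{proof}
The $r$th smallest of the pairs $(\BWT[p],p)$ is $(\F[r],\Psi[r])$. So the
integers $e_r=N\cdot\F[r]+\Psi[r]-1<\tau N$ increase with $r$, and a counting
sort of $\BWT$ generates the pairs $(r,e_r)$ one at a time. Its counters take
$O(\tau\log N)=O(N\log\tau)$ bits. Write $e_r\bmod\tau$ to entry $r$ of an
array, and set bit $r+\lfloor e_r/\tau\rfloor$ of a bitvector of length $2N$.
Then $\lfloor e_r/\tau\rfloor=\select(r)-r$, and we can recover $e_r$. \qed
\end{proof}

With this structure we can {\em sweep} $\T$, that is, list
$\ISA[1],\dots,\ISA[N]$ in constant time each, because $\ISA[1]=\Psi[1]$ and
$\ISA[j+1]=\Psi[\ISA[j]]$. We can also spell the suffix of rank $r$ as
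$\F[r],\F[\Psi[r]],\dots$ in constant time per symbol.

\paragraph{LZ77.}
Suppose the next phrase starts at position $i$. If $\X[i]$ has not appeared
before, the phrase is that single symbol. Otherwise it is the longest prefix of
$\X[i..n]$ that also starts at some position $j<i$. We then call it a {\em copy
phrase}, and call any such $j$ a {\em source}. The rightmost parsing gives each
copy phrase its largest source. We write $P_1,\dots,P_k$ for the copy phrases
and $i_1<\dots<i_k$ for their starting positions.

The number of phrases is $O(n/\log_\sigma n)$~\cite{Kar99,LZ76}. We can
therefore afford a constant number of words per phrase.

\section{Related Work}
\label{sec-related}

Ferragina, Nitto and Venturini~\cite{FNV13} compute the rightmost parsing in
$O(n(1+\log\sigma/\log\log n))$ time and $O(n)$ words. Their basic
$O(\sigma n)$-time algorithm, as presented in~\cite[Section~6.1]{BP16}, sweeps
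the text and timestamps the nodes of a tree of phrases. Our sweep follows
theirs, and the count in Lemma~\ref{lem-width} is essentially their analysis.
Belazzougui and Puglisi~\cite{BP16} cancel the factor $\sigma$ with blocks of
$\sigma\log^{O(1)}n$ suffixes, which works for phrases of polylogarithmic
length. We borrow the idea of blocks but apply it to the sorted phrases, where
no restriction on length arises.

We know of no other proof of their bound. Ellert, Fischer and
Pedersen~\cite{EFP23} obtain linear time for greedy LZ-End parsing and for
special classes of LZ77 phrases. Sumiyoshi, Mieno and Inenaga~\cite{SMI24} give
a simple online algorithm based on dynamic range maxima, which takes
$O(n(\log\sigma+\log n/\log\log n))$ time and $O(n)$ words.

When any source will do, deterministic linear time in $O(n\log\sigma)$ bits is
already known by way of compressed suffix trees~\cite{KS16,MNN17}.
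Section~\ref{sec-basic} gives a direct argument instead. It uses the
lexicographic neighbours of Crochemore and Ilie~\cite{CI08}, examined only at
phrase starts as in~\cite{KKP13}, and the smaller-half charging of Even and
Shiloach~\cite{ES81}.

The techniques of Section~\ref{sec-offline} also have precedents. Combining
fan-out $2^{\Theta(\sqrt{\log n})}$ with packed scans is due to Chan and
P{\u a}tra{\c s}cu~\cite{CP10}, and it underlies~\cite{BP16} too. Delaying
operations at tree nodes is the principle of Arge's buffer tree~\cite{Arg03}.
Our repeated stable partitions are those of the wavelet matrix~\cite{CNO15}.
Finally, bracketing the occurrences of a pattern by appending a very small and
a very large symbol, as in Section~\ref{sec-rightmost}, is folklore.

\section{Lempel-Ziv Parsing in Compact Space}
\label{sec-basic}

We sweep $\X$, and at step $j$ we set bit $\ISA[j]$ of an initially zero
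bitvector $\B[1..n]$. If a phrase starts at $j$, we find the nearest 1 on each
side of that bit, where one exists. These are the ranks of the lexicographic
neighbours of $\X[j..n]$ among the suffixes that start before $j$, so one of
them has the longest common prefix with $\X[j..n]$. We spell both, comparing
with $\X[j..n]$ up to the first mismatch. If the longer match has length
$\ell>0$, it is the next phrase. Otherwise $\X[j]$ is a new symbol. The
comparisons take $O(\ell+1)$ time, which is $O(n)$ over all phrases.

To find the nearest 1s, cut $\B$ into blocks of $\lceil(\log n)/2\rceil$ bits.
Keep the nonzero blocks, in order, in a doubly linked list with a dummy block
at each end. This takes $O(n)$ bits. Each 1 that we seek is in the block of the
bit just set or in a list neighbour of that block. Lookups in a table of $o(n)$
bits, built in $o(n)$ time, find it in constant time.

When a block receives its first 1, we walk away from it in both directions
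alternately until we meet a listed block, and link it in next to that block.
This costs $O(1+s)$, where $s$ is the length of the shorter of the two runs of
zero blocks beside it. Charge one unit to each block of that run. The maximal
run containing such a block has just shrunk from length at least $2s+1$ to $s$,
so a block is charged at most $\log n$ times. There are $O(n/\log n)$ blocks,
and so all walks together cost $O(n)$.

We now know, for each copy phrase, the rank of a source. To turn these ranks
into positions, mark them in a bitvector and sweep again, storing $j$ at index
$\rank(\ISA[j])$ of an array of $k$ words whenever $\ISA[j]$ is marked. This
establishes the first parsing theorem.

\begin{theorem}
\label{thm-parse}
The LZ77 phrases of $\X$, with a source for each copy phrase, can be computed
deterministically in $O(n)$ time and $O(n\log\sigma)$ bits.
\end{theorem}

\section{Offline range-predecessor queries}
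\label{sec-offline}

Consider $M$ cells, numbered from 0, and a sequence of operations of two kinds.
A {\em touch} names a cell and carries a positive one-word {\em stamp}, larger
than all earlier stamps. A {\em query} names a range of cells $[a..b]$, whose
{\em width} is $b-a+1$. It asks for the stamp of the last preceding touch in
that range, or 0 if there is none. If touches are drawn as points (cell,
stamp), this is a range predecessor query. The answers are due only when the
sequence ends.

From here on let
\[
d=\left\lceil\tfrac14\sqrt{\log n}\,\right\rceil\qquad\text{and}\qquad K=2^d .
\]
We will use the following evident fact twice:
\begin{equation}
\label{eq-end}
\text{an interval that meets $[a..b]$ and is not contained in it contains $a$
or $b$.}
\end{equation}

\subsection{Small instances}

\begin{lemma}
\label{lem-small}
With a shared table built in $o(n)$ time and bits, any instance with $K$ cells
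and at most $2K$ operations can be solved in $O(K)$ time and words.
\end{lemma}
\begin{proof}
Number the operations $1,2,\dots$ in order. It is enough to find the number of
the touch that answers each query. Make a list of {\em records} in the same
order. A touch gives one record, whose {\em key} is its cell. A query $[a..b]$
gives two, with keys $a$ and $b$. A record holds its type, key and number. A
query record also holds $a$, $b$ and a field {\em best}, initially 0. There are
at most $4K$ records, and $5d+5$ bits suffice for each.

We make passes $s=1,\dots,d$ over the list. In pass $s$, the {\em side} of a
record is the $s$th most significant of the $d$ bits of its key. The pass has
two registers, initially empty, which hold the last touch record read on side 0
and on side 1. When it reads a query record, it inspects both registers. If a
register holds a touch with key in $[a..b]$ and with a smaller number than the
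query, then {\em best} becomes the maximum of {\em best} and that number. Each
record, once processed, is appended to $L_0$ or $L_1$ according to its side.
The next pass reads $L_0$ followed by $L_1$. At the end, a query returns the
larger {\em best} of its two records.

\smallskip\noindent{\em Correctness.}
A query accepts only earlier touches in its range. So it suffices to show that
its true answer $u$, if it has one, is inspected in some pass. The partitions
are stable, so by induction, when pass $s$ begins, the records whose keys have
any given first $s-1$ bits are contiguous and ordered by number.

Let $I_s$ be the interval of cells that share their first $s$ bits with the key
of $u$. Take the least $s\ge1$ with $I_s\subseteq[a..b]$, which exists because
$I_d$ is a single cell. Then $I_{s-1}$ contains $a$ or $b$, trivially if $s=1$
and by~\eqref{eq-end} otherwise. In pass $s$, therefore, one of the query's
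records follows $u$ within the contiguous stretch of records with keys in
$I_{s-1}$. A touch between the two on the side of $u$ would have its key in
$I_s\subseteq[a..b]$, and would be later than $u$ but earlier than the query.
There is no such touch, so $u$ is still in its register when that query record
is read.

\smallskip\noindent{\em Time.}
Store the lists as packed bit strings and process $d$ records at a time. What a
pass does to at most $d$ consecutive records depends only on those records, the
two registers and $s$. These data occupy
$5d^2+O(d)=\frac5{16}\log n+O(\sqrt{\log n})$ bits, so they have $O(\sqrt n)$
possible values. For each value we tabulate the new registers and the two
strings to be appended to $L_0$ and $L_1$, with their lengths. An entry takes
$O(1)$ words and is computed in $O(d)$ time. With this table a pass, including
the concatenation of $L_0$ and $L_1$, costs $O(K/d)$. The $d$ passes cost
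$O(K)$. \qed
\end{proof}

\subsection{General instances}

Fix a height $h\ge1$. For $0\le t\le h$, the {\em nodes} of level $t$ are the
intervals $[vK^t..(v+1)K^t-1]$ with $0\le v<\lceil M/K^t\rceil$. Under
inclusion they form a $K$-ary forest whose leaves are the cells and whose roots
are the nodes of level $h$. Each root stores the stamp of the last touch inside
it, initially 0. Each node of level $t\ge1$ has a {\em buffer} with room for
$2K$ operations, in which the children of the node play the part of cells. We
process the sequence as follows.

\begin{enumerate}
\item For a touch of cell $x$, update the stamp of the root containing $x$. At
each of the $h$ proper ancestors of $x$, append to the buffer a touch, with the
same stamp, of the child containing $x$.

\item For a query $[a..b]$, read the stamps of all roots contained in $[a..b]$.
Then visit the at most $2h$ nodes that are proper ancestors of $a$ or of $b$.
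If such a node has children contained in $[a..b]$, append to its buffer a query
for the range of those children, with a pointer to the original query.

\item Whenever a buffer becomes full, {\em flush} it. That is, answer its
queries by Lemma~\ref{lem-small} and report the resulting stamps to the
original queries. Then delete everything except the last touch of each child,
preserving order. When the sequence ends, flush all buffers.
\end{enumerate}
Each original query keeps the largest stamp that it reads or is sent, starting
from 0.

The deletions in step~3 do not affect any later query, so every buffered query
is answered correctly. In particular, each nonzero stamp obtained for $[a..b]$
belongs to an earlier touch in $[a..b]$. To see that the true answer is among
them, take the highest node that contains its cell and is contained in
$[a..b]$. If this node is a root, the answer is read in step~2. Otherwise its
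parent contains $a$ or $b$ by~\eqref{eq-end}, and the query buffered at the
parent returns the answer.

A flush takes $O(K)$ time, the deletions being done by a backward scan with one
flag per child. It leaves at most $K$ entries, so at least $K$ appends pay for
each flush of a full buffer. An operation therefore costs $O(h)$ amortized
time, apart from the roots read in step~2. A query of width $w$ reads at most
$w/K^h$ roots. The total capacity of the buffers is
\[
\sum_{t=1}^h 2K\lceil M/K^t\rceil\le 4M+2hK ,
\]
which also bounds, up to a constant factor, the time for the final flushes. For
$h\le\lceil(\log n)/d\rceil$ we have $hK=O(n/\log n)$, and we arrive at the
following result.

\begin{theorem}
\label{thm-offline}
Suppose a sequence of $O(n)$ operations on $M=O(n)$ cells contains $q$ queries
of total width $W$, and let $1\le h\le\lceil(\log n)/d\rceil$. Reading the
sequence once, we can answer all queries deterministically in $O(nh+W/K^h)$
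time and $O(n+(M+q)\log n)$ bits.
\end{theorem}

\section{Rightmost Parsing}
\label{sec-rightmost}

We first compute the phrases by Theorem~\ref{thm-parse}. It remains to give
each text position a cell, and each copy phrase a range, in such a way that the
total width is small.

\subsection{Phrases as ranges}

Take three new symbols $\#$, $\bot$ and $\top$, with $\#<\bot<x<\top$ for every
symbol $x$ of $\X$, including \$. Form the string
\[
\Y=\X\;P_1\bot\,P_1\top\;P_2\bot\,P_2\top\;\cdots\;P_k\bot\,P_k\top\;\# .
\]
It has length at most $5n+1$ and alphabet size $\sigma+3$. Call the suffixes of
$\Y$ that start at the displayed $P_f\bot$ and $P_f\top$ the {\em lower} and
{\em upper fence} of phrase $f$. The {\em cell} $c(j)\in[0..2k]$ of a position
$j$ of $\Y$ is the number of fences lexicographically no larger than suffix
$j$. If the lower and upper fence of phrase $f$ start at $j'$ and $j''$, put
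$a_f=c(j')$ and $b_f=c(j'')-1$.

\begin{lemma}
\label{lem-range}
For $j\le n$, the string $P_f$ occurs at position $j$ of $\X$ if and only if
$c(j)\in[a_f..b_f]$.
\end{lemma}
\begin{proof}
Suffix $j$ of $\Y$ is not a fence, so $c(j)\in[a_f..b_f]$ says that it lies
strictly between the fences of $f$. Note that $P_f$ does not contain \$, as it
occurs twice in $\X$. If $P_f$ occurs at $j$, it is thus followed by a symbol
of $\X$, which puts suffix $j$ between the fences. Conversely, both fences
begin with $P_f$, and so does every string between them. This occurrence of
$P_f$ at $j$ cannot reach the \$, so it lies within $\X$. \qed
\end{proof}

\begin{lemma}
\label{lem-width}
The ranges $[a_f..b_f]$ have total width at most $2\sigma n$.
\end{lemma}
\begin{proof}
Every copy phrase is followed in $\X$ by some symbol. If $P_f=P_g$ with $f<g$,
these two symbols differ, since otherwise phrase $g$ could be lengthened using
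the source $i_f$. Hence any one string is a copy phrase at most $\sigma$ times.

The width of $[a_f..b_f]$ counts the fences that are larger than the lower
fence of $f$ and no larger than its upper fence. All of them begin with $P_f$.
As $P_f$ contains neither $\bot$ nor $\top$, a fence of phrase $g$ can begin
with $P_f$ only if $P_f$ is a prefix of $P_g$. Phrase $g$ has two fences and
$|P_g|$ nonempty prefixes, so the total width is at most
$\sum_g 2\sigma|P_g|\le2\sigma n$. \qed
\end{proof}

\subsection{The algorithm}

Apply Theorem~\ref{thm-bwt} and Lemma~\ref{lem-psi} to $\Y$. In one sweep of
$\Y$, save the lexicographic ranks of the $2k$ fences and mark them in a
bitvector. Then $c(j)=\rank(\ISA[j])$, where $\ISA$ now refers to $\Y$. In
particular, the saved ranks give us every $a_f$ and $b_f$.

Sweep $\Y$ again, for $j=1,\dots,n$. At step $j$, first issue the query
$[a_f..b_f]$ if $j=i_f$ for some $f$, and then touch cell $c(j)$ with stamp
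$j$. By Lemma~\ref{lem-range}, the answer to the query of phrase $f$ is the
largest $j<i_f$ at which $P_f$ occurs, which is its rightmost source.

We pass these operations, as they are generated, to the algorithm of
Theorem~\ref{thm-offline} with $h=\lceil(\log\sigma)/d\rceil$. Then
$K^h\ge\sigma$, so $W/K^h\le2n$ by Lemma~\ref{lem-width}, and the time is
$O(nh)=O(n(1+\log\sigma/\sqrt{\log n}))$. Since $M=2k+1$ and $q=k$, the space
is $O(n+k\log n)=O(n\log\sigma)$ bits. All the other steps take $O(n)$ time and
$O(n\log\sigma)$ bits. This proves the main theorem.

\begin{theorem}
\label{thm-main}
The rightmost LZ77 parsing of a string of length $n$ over $[0..\sigma-1]$ can
be computed deterministically in $O(n(1+\log\sigma/\sqrt{\log n}))$ time and
$O(n\log\sigma)$ bits of space.
\end{theorem}

Theorem~\ref{thm-bwt} was used only twice, for $\X$ and for $\Y$. Replacing it
by~\cite{HSS09} adds $O(n\log\log\sigma)$ time, and replacing it
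by~\cite{Bel14} makes the algorithm randomized. The two bounds stated
in~\cite{BP16} thus follow without appeal to any later result.

\section{Conclusions and Open Problems}
\label{sec-conclusion}

The question raised in~\cite{BP16}, whether rightmost parsing is possible in
linear time for all alphabet sizes, is not settled here. In our proof the only
superlinear cost is that of copying each operation into the buffers of $h$
levels. The alphabet determines $h$ only through the number of times one string
can be a phrase. If that number is at most $\mu$, then
Lemma~\ref{lem-width} holds with $\mu$ in place of $\sigma$, and the time
becomes $O(n(1+\log\mu/\sqrt{\log n}))$. A faster algorithm is therefore needed
only for inputs in which some string is a phrase $2^{\omega(\sqrt{\log n})}$
times.

\end{document}
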